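\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\tX}{\widetilde{X}}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Proj}{Proj}
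\DeclareMathOperator{\Supp}{Supp}

\title[Moduli of stable surfaces of small volume]{On the moduli stacks of stable surfaces with positive geometric genus and small volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M_c$ be the moduli stack of stable surface pairs with $p_g=1$, boundary coefficients at least $c$, and minimal volume. Alexeev, Liu and Sch\"utt identified $M_c$ with a $10$-dimensional weighted projective stack, except for $\frac7{13}<c<\frac6{11}$, where they found only its reduction. We prove the identification for every $c\in(0,1]$.

We then remove the assumption that the volume is minimal. For every $c$ we find the largest number below which all connected components of the moduli stacks of such pairs are isomorphic to this same weighted projective stack. For surfaces without boundary the number is $\frac2{165}$, and the volumes below it are $\frac1{143},\frac1{115},\frac1{99},\frac1{93},\frac1{85}$. We also show that the stable surfaces with $p_g=2$ of minimal volume are parametrized by the symmetric square of $M_1$.
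\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Stable pairs with fixed numerical invariants have projective moduli spaces \cite{Kol23}. Few of these spaces are known explicitly in dimension two, and fewer still are known together with their scheme structure. Pairs of very small volume are a natural place to look for examples, because there is some hope of classifying them.

For $r\in\{7,8\}$ and $c\in(0,1]$, set
\[
v_r(c)=\begin{cases}
\left(\frac16-\frac1r\right)c^2 & \text{if } c\le\frac r{2r-1},\\[2pt]
-\frac{11}6c^2+2c-\frac r{2r-1} & \text{if } \frac r{2r-1}<c<\frac6{11},\\[2pt]
\frac6{11}-\frac r{2r-1} & \text{if } c\ge\frac6{11}.
\end{cases}
\]
Then $v_7(c)<v_8(c)$, and $v_7(1)=\frac1{143}$, $v_8(1)=\frac2{165}$. Consider also the weighted projective stacks
\begin{align*}
\PP_7&=\PP(4,10,12,16,18,22,24,28,30,36,42),\\
\PP_8&=\PP(4,6,10,12,14,16,18,22,24,30).
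\end{align*}
Liu \cite{Liu} proved that $v_7(c)$ is the least volume of a normal stable surface pair $(X,B)$ with coefficients at least $c$ and $p_g(X,B):=h^0(K_X+\lfloor B\rfloor)=1$. Alexeev, Liu and Sch\"utt \cite[Theorem~1.1]{ALS} studied the moduli stack $M_c$ of the pairs attaining this bound. They showed that $M_{c,\mathrm{red}}\cong\PP_7$ for all $c$, and that $M_c\cong\PP_7$ if $c\le\frac7{13}$ or $c\ge\frac6{11}$. The first of these two cases has an analogue in all dimensions \cite{Ale}. In the remaining interval the scheme structure was left open. The wall-crossing theorems of \cite{ABIP,MZ} do not determine it, as they concern normalized or reduced moduli spaces. Our first result covers the whole range.

\begin{thm}\label{thm:minimal}
For every $c\in(0,1]$ there is an isomorphism of stacks $M_c\cong\PP_7$.
\end{thm}

By Brieskorn \cite[Theorem~5]{Bri81}, the coarse space of $M_c$ is therefore, for every $c$, the Baily--Borel compactification of the moduli space of $(U\oplus E_8)$-polarized K3 surfaces.

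The same conclusion holds well above the minimal volume, and we determine where it first fails. Write $M(X,B)$ for the connected component of the moduli stack of stable pairs that contains $(X,B)$; see Section~\ref{sec:families}.

\begin{thm}\label{thm:main}
Fix $c\in(0,1]$. Let $(X,B)$ be a stable surface pair with coefficients at least $c$, such that $p_g(X,B)>0$ and $(K_X+B)^2\le v_8(c)$. Then $X$ is normal, $p_g(X,B)=1$, and $M(X,B)$ is isomorphic as a stack to $\PP_7$ or to $\PP_8$. Exactly one of these components is isomorphic to $\PP_8$, and its volume is $v_8(c)$. In particular,
\[
(K_X+B)^2<v_8(c)\quad\Longrightarrow\quad M(X,B)\cong\PP_7,
\]
and the bound $v_8(c)$ is optimal for every $c$.
\end{thm}

\begin{cor}\label{cor:five}
The volumes at most $\frac2{165}$ of stable surfaces with $p_g>0$ are exactly
\[
\frac1{143},\quad\frac1{115},\quad\frac1{99},\quad\frac1{93},\quad\frac1{85},\quad\frac2{165}.
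\]
The moduli stack of these surfaces is $\PP_7$ for each of the first five volumes, and $\PP_8$ for the last.
\end{cor}

The method also gives the analogue of Theorem~\ref{thm:minimal} for surfaces of the next geometric genus. Here the surfaces of minimal volume are reducible.

\begin{thm}\label{thm:two}
The moduli stack of stable surfaces with $p_g=2$ of minimal volume is isomorphic to $[(\PP_7\times\PP_7)/S_2]$.
\end{thm}

The proof of Theorem~\ref{thm:main} starts by adding the zero divisor of a $2$-form to the boundary. If the volume is small, the resulting log canonical model is a pair $(W,D)$ with $K_W\sim0$ and $D$ an orbifold line with three special points, and $(X,B)$ is a toroidal modification of it (Proposition~\ref{prop:structure}). In the range of Theorem~\ref{thm:main} only a few modifications are possible, and we list them in Section~\ref{sec:small}. In Section~\ref{sec:local} we show that the singularities they create are rigid, so that $(X,B)$ and $(W,D)$ have the same first order deformations. The theorems are deduced in Sections~\ref{sec:moduli} and~\ref{sec:two}.

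Several ingredients come from earlier work. The description of the pairs $(W,D)$ by deformations of negative weight is due to Pinkham, Brieskorn and Looijenga \cite{Pin,Bri81,Loo}, and it underlies \cite{ALS} as well. Bounding volumes by adjunction to a boundary curve goes back to Koll\'ar \cite{Kol94}. The comparison of volumes by scaling the boundary is close to \cite[Section~3]{Liu}, and the case $r=7$ of Lemma~\ref{lem:minimal} recovers Liu's classification. The computation in Lemma~\ref{lem:weak} follows the method of Altmann and Koll\'ar \cite{AK}.

\medskip
\noindent{\bf Notation and Conventions.} The ground field is $\CC$. The coefficients of a divisor are its nonzero coefficients. For a prime divisor $E$ over a surface, $\ord_E$ of an $\RR$-Cartier divisor is the coefficient of $E$ in its pullback, and $a(E,X,B)$ is the log discrepancy. A curve and its strict transforms have the same name. We write $[e_1,\dots,e_k]$ for a chain of smooth rational curves with self-intersections $-e_i$, and $2^k$ for $k$ consecutive entries equal to $2$.

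\section{Preliminaries}

\subsection{Stable pairs and their families}\label{sec:families}
A \emph{stable surface pair} is a connected projective semi log canonical pair $(X,B)$ of dimension two with $K_X+B$ ample. A \emph{family} with coefficient vector $(b_i)$ consists of a flat projective morphism $\sX\to S$ and flat relative divisors $\sB_i$ such that:
\begin{itemize}
\item the fibers of $(\sX,\sum b_i\sB_i)$ are stable pairs;
\item $K_{\sX/S}$ and the $\sB_i$ are $\QQ$-Cartier;
\item the sheaves $\omega_{\sX/S}^{[m]}(\sum m_i\sB_i)$, for $m,m_i\in\ZZ$, are flat over $S$ and commute with base change.
\end{itemize}
This is the A-stability of \cite[Sections~6.4 and~8.3]{Kol23}, also used in \cite{ALS}. For $B=0$ it is the usual notion of a KSB family. These families form a separated Deligne--Mumford stack, locally of finite type. In defining $M(X,B)$ we mark $B$ by its prime components. For the pairs in Theorem~\ref{thm:main}, these components and $K_X$ will turn out to be $\QQ$-Cartier. By Lemma~\ref{lem:weak}, Theorem~\ref{thm:minimal} also holds for the weaker notions of family in which only $K_{\sX/S}+\sB$ is assumed to be $\RR$-Cartier.

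We write $\Def^1(X,B)$ for the space of first order deformations of $X$ together with each component of $B$, subject to the last two conditions above.

\begin{lem}\label{lem:criterion}
Let $\Phi\colon M'\to M$ be a morphism of Deligne--Mumford stacks, with $M'$ smooth, proper and connected, and $M$ separated and locally of finite type. Suppose that $\Phi$ is fully faithful on $\CC$-points and bijective on tangent spaces. Then $\Phi$ is an isomorphism onto a connected component of $M$.
\end{lem}
\begin{proof}
Let $k=\dim M'$. The assumption on tangent spaces gives surjections
\[
\CC[[t_1,\dots,t_k]]\to\widehat\sO_{M,\Phi(p)}\to\widehat\sO_{M',p}\cong\CC[[t_1,\dots,t_k]]
\]
of deformation rings. Their composition is an isomorphism, so $\Phi$ is \'etale. Being fully faithful on $\CC$-points, it is an open immersion. It is also proper.
\end{proof}

\subsection{Negativity and adjunction}
We use the negativity lemma in the following form. If $f\colon Y\to S$ is a birational morphism of normal projective surfaces, $P$ is nef on $Y$, and $Q$ is $\RR$-Cartier on $S$, then
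\begin{equation}\label{eq:neg}
f_*P\le Q\quad\Longrightarrow\quad P\le f^*Q.
\end{equation}

\begin{lem}\label{lem:adj}
Let $(S,D)$ be a normal stable pair with $D$ reduced, let $C$ be a component of $D$, and put $\delta=(K_S+D)\cdot C$. Suppose that $\delta<\frac16$. Then $C\cong\PP^1$ is a connected component of $D$ and contains exactly three singular points of $S$. At these points the pair is $(\CC^2,(u=0))/\mu_{n_j}$, with $\mu_{n_j}$ acting freely off the origin, and $\delta=1-\sum_j\frac1{n_j}$. The cases with $\delta<\frac1{12}$ are
\[
\begin{array}{c|cccccc}
(n_j)&(2,3,7)&(2,3,8)&(2,4,5)&(2,3,9)&(2,3,10)&(2,3,11)\\ \hline
\delta&1/42&1/24&1/20&1/18&2/30&5/66
\end{array}
\]
where each denominator is $\operatorname{lcm}(n_1,n_2,n_3)$.
\end{lem}
\begin{proof}
By adjunction \cite[Theorem~3.36]{Kol13}, $\delta=2g-2+\sum(1-\frac1{n_j})$. Here $g$ is the geometric genus of $C$, and $2\le n_j\le\infty$. The finite $n_j$ correspond to the singular plt points, which have the stated form, and the infinite ones to the branches of $C$ at non-plt points. A positive number of this shape is at least $\frac16$ unless $g=0$ and there are exactly three $n_j$, all finite. The table is a direct enumeration.
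\end{proof}

\subsection{Triangle pairs}
\begin{defn}
A \emph{triangle pair} of type $(n_1,n_2,n_3)$ is a normal stable pair $(W,D)$ such that $K_W\sim0$, $D\cong\PP^1$, the pair is plt along $D$, and the singular points of $W$ on $D$ are three points of types $A_{n_j-1}$. We put $\delta=D^2=1-\sum\frac1{n_j}$.
\end{defn}

Consider the weighted homogeneous polynomials
\begin{align*}
f_7&=z^2+y^3+x^7, & \deg(x,y,z)&=(6,14,21), & d&=\deg f_7=42,\\
f_8&=z^2+xy^3+x^5, & \deg(x,y,z)&=(6,8,15), & d&=\deg f_8=30.
\end{align*}
They define the singularities $E_{12}$ and $Z_{11}$, and $\CC[x,y,z]/(f_r)$ is the canonical ring of the orbifold line of type $(2,3,r)$ \cite{Dol}. A basis of the Milnor algebra of $f_7$ is given by the $x^iy^j$ with $i\le5$, $j\le1$. For $f_8$ a basis is given by $y^2$ and the $x^iy^j$ with $i\le4$, $j\le1$. In each case one basis monomial has degree $d+2$ and the others have degree less than $d$.

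Let $w$ be a variable of degree $1$. Let $V_r$ be the span of the $w^{d-\deg\mu}\mu$, where $\mu$ runs over the basis monomials of degree less than $d$, and put $V_r^*=V_r\setminus\{0\}$. Rescaling $w$ defines an action of $\GG_m$, and $[V_r^*/\GG_m]=\PP_r$. For $g\in V_r^*$ set
\[
W_g=\Proj\CC[w,x,y,z]/(f_r+g),\qquad D_g=(w=0).
\]
The next statement is essentially in \cite[Appendix]{Loo}, and for $r=7$ in \cite[Section~4]{ALS}. We give the argument in the form needed later.

\begin{prop}\label{prop:triangle}
Let $r\in\{7,8\}$. The $(W_g,D_g)$ form a family of triangle pairs of type $(2,3,r)$ over $\PP_r$, which is locally trivial along the boundary. It identifies $\PP_r(\CC)$ with the groupoid of all such pairs, and the tangent space of $\PP_r$ at $g$ with $\Def^1(W_g,D_g)$.
\end{prop}
\begin{proof}
Along $w=0$ the punctured affine cone over $W_g$ is smooth, with $w$ as a coordinate. Hence the family is locally trivial along the boundary, with three plt quotient points of orders $2,3,r$. The sum of the weights is $d$, so $K_{W_g}\sim0$. By \cite{Bri79}, outside the equisingular stratum the fibers of the semiuniversal deformations of $E_{12}$ and $Z_{11}$ have only ADE, simple elliptic and cusp singularities. This stratum is the line spanned by the basis monomial of degree $d+2$. Using the $\GG_m$-action, we see that $W_g\setminus D_g$ is normal and log canonical for all $g\ne0$.

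Conversely, let $(W,D)$ be a triangle pair of type $(2,3,r)$. Put $R=\bigoplus_m H^0(W,mD)$, and let $w\in R_1$ define $D$. There are exact sequences
\[
0\to\sO_W((m-1)D)\to\sO_W(mD)\to\sO_D(\lfloor m(K_D+\Diff)\rfloor)\to0.
\]
For $m\ge2$ the first sheaf has no $H^1$, since $K_W\sim0$ and $D$ is ample \cite[Theorem~5.1]{Sak}. For $m=1$ the last sheaf has no sections. So $R/(w)\cong\CC[x,y,z]/(f_r)$, and $R=\CC[w,x,y,z]/(F)$ with $F\equiv f_r\bmod w$. For $k=1,2,\dots$ in turn, a coordinate change congruent to the identity modulo $w^k$ makes the coefficient of $w^k$ in $F$ a combination of basis monomials. Thus we may take $F=f_r+g$ with $g\in V_r$. We have $g\neq0$, since $(f_r=0)$ is not log canonical.

An isomorphism $(W_g,D_g)\cong(W_{g'},D_{g'})$ induces a graded $\CC[w]$-automorphism $\varphi$ of $\CC[w,x,y,z]$. The orbifold line of type $(2,3,r)$ has no nontrivial automorphisms, so modulo $w$ the map $\varphi$ is the action of a unique $\lambda\in\GG_m$. We must show that $\varphi=\mathrm{id}$ if $\lambda=1$. Otherwise $\varphi=\mathrm{id}+w^k\xi+\cdots$ with $k\geq1$ and $\xi\ne0$ a derivation of $\CC[x,y,z]$ of degree $-k$. Then $\xi(f_r)$ lies in the Jacobian ideal and is a combination of basis monomials, so it vanishes. Hence $\xi$ is a combination of Koszul relations. These have positive degree, a contradiction.

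Finally, $H^1(W,mD)=0$ for all $m$, because $R$ is a hypersurface ring of dimension three. So first order deformations of $(W,D)$ are the same as those of the graded $\CC[w]$-algebra $R$. They are classified by the degree $d$ part of $\CC[w,x,y,z]/(F,F_x,F_y,F_z)$. The sequence $F_x,F_y,F_z,w$ is regular, so $\CC[w,x,y,z]/(F_x,F_y,F_z)$ is free over $\CC[w]$ on the basis monomials, and its degree $d$ part is $V_r$. By Euler's formula the class of $F$ is $\frac1dw\,\partial g/\partial w$, which spans the tangent line to the orbit of $g$.
\end{proof}

\section{Stable surface pairs with $p_g>0$ of small volume}\label{sec:small}

\subsection{Modifications of triangle pairs}
\begin{nota}\label{nota:toroidal}
Let $(W,D)$ be a triangle pair and $\omega$ a generator of $H^0(K_W)$. Let $Z\to W$ be the minimal resolution of the three singular points on $D$. The reduced preimage $T$ of $D$ consists of $(-2)$-curves: the strict transform $\Theta$ of $D$, and three arms with $n_j-1$ curves each. A divisor over $W$ is \emph{toroidal} if it is a component of $T$ or is obtained by repeatedly blowing up nodes of $T$ and of its preimages.

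Give $\Theta$ the label $(0,1)$, and the $i$-th curve on the arm of order $n$ the label $(i,1)_n$. When a node is blown up, label the new curve by the sum of the labels of the two branches. These labels are primitive vectors in the cone spanned by $(0,1)$ and $(n,1)$, which defines the $A_{n-1}$-point. For $E=(s,t)_n$ we have
\[
\ord_E\omega=t-1,\qquad d_E:=\ord_ED=t-\frac sn.
\]
If $E\ne\Theta$, let $W_E\to W$ be the toric blow-up extracting only $E$. On $W_E$ we have $E\cdot\Theta=\frac1s$.
\end{nota}

\begin{defn}\label{defn:mod}
Let $(X,B)$ be a normal stable pair birational to $W$, and put $L=\operatorname{div}_X(\omega)+B$. We call $(X,B)$ a \emph{modification} of $(W,D)$ if $L$ is effective, its components are toroidal, and the birational map identifies $X\setminus\Supp L$ with $W\setminus D$. In that case $\Supp B\subset\Supp L$. For a component $E=(s,t)_n$ of $L$, with multiplicity $b_E\ge0$ in $B$, we set
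\[
\tau_E=\frac{\ord_EL}{d_E}=\frac{t-1+b_E}{t-s/n}.
\]
We also set $\tau=\min_E\tau_E$ and $b=\ord_\Theta L$. The curve $\Theta$ may be contracted on $X$.
\end{defn}

\begin{lem}\label{lem:num}
For a modification, $L^2\ge\tau b\,\delta$. For every component $E=(s,t)_n\ne\Theta$ of $L$ we have
\[
\tau_E<b\qquad\text{and}\qquad b\,(d_E-s\delta)\le\tau_Ed_E.
\]
If $L$ has only one component, the two weak inequalities are equalities.
\end{lem}
\begin{proof}
Let $\pi\colon Y\to X$ and $\rho\colon Y\to W$ be a common resolution, and put $P=\pi^*L$, so that $\rho_*P=bD$. By \eqref{eq:neg},
\[
\tau\rho^*D\le P\le b\rho^*D.
\]
Intersecting the first inequality with $P$ gives $L^2\ge\tau b\,\delta$. The effective divisor $b\rho^*D-P$ has degree $-L\cdot E<0$ on $E$, so it contains $E$. This means that $\tau_E<b$. The pushforward of $P$ to $W_E$ is nef, and its degree on $\Theta$ is $b\delta-(b-\tau_E)d_E/s$. This gives the last inequality.

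If $L$ has one component, then $P-\tau\rho^*D$ is $\pi$-exceptional. If this component is $E\ne\Theta$, then $X$ is obtained from $W_E$ by contracting $\Theta$. The equalities follow.
\end{proof}

\begin{prop}\label{prop:structure}
Let $(X,B)$ be a normal stable pair with coefficients at least $c$ and $p_g(X,B)>0$. Put $\gamma=\min\{c,\frac12\}$, and suppose that $(K_X+B)^2<\frac16\gamma^2$. Then $(X,B)$ is a modification of a triangle pair with $\gamma^2\delta\le(K_X+B)^2$.
\end{prop}
\begin{proof}
Choose a nonzero form $\omega\in H^0(K_X+\lfloor B\rfloor)$, and use it to define the canonical divisor on every birational model. Then $L=K_X+B$ is effective. For a divisor $E$ over $X$ put
\[
h(E)=1+\ord_E\omega=a(E,X,B)+\ord_EL\ge\ord_EL\ge0.
\]
Let $\pi\colon Y\to X$ be a log resolution of $\Supp K_X\cup\Supp B$. Let $\Delta$ be the reduced divisor formed by the strict transform of this curve and all exceptional curves. Then
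\[
K_Y+\Delta=\sum_{E\subset\Delta}h(E)E\ge\pi^*L.
\]
So $K_Y+\Delta$ is big. Let $\rho\colon(Y,\Delta)\to(W,D)$ be the log canonical model, and put $H=K_W+D$.

Every non-exceptional component $E$ of $\Delta$ satisfies $\gamma h(E)\le\ord_EL$. This is clear if $h(E)=0$. If $h(E)=1$, then $E$ lies in $B$ and $\ord_EL\ge c$. If $h(E)\ge2$, then $\ord_EL\ge h(E)-1\ge\frac12h(E)$. Since $\rho^*H\le K_Y+\Delta$, two applications of \eqref{eq:neg} give
\begin{equation}\label{eq:sandwich}
\gamma\rho^*H\le\pi^*L\le\rho^*H.
\end{equation}
These divisors are nef, so $\gamma^2H^2\le L^2$, and $H^2<\frac16$.

Now $H=\sum h(D_i)D_i$, where $D_i$ are the components of $D$. Choose $D_0$ with $h:=h(D_0)\ge1$. Then $\delta:=H\cdot D_0\le H^2<\frac16$, so Lemma~\ref{lem:adj} applies to $D_0$. In particular, $D_0$ is a connected component of $D$. The support of the ample divisor $H$ is connected and meets every curve. Hence $D=D_0$, $H=hD$, and $H^2=h\delta$.

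We claim that $h=1$. The divisor $H=K_W+D$ generates the local class group $\ZZ/n_j$ at each of the three singular points on $D$. So $h$ is prime to $m=\operatorname{lcm}(n_j)$. Since $mD$ is Cartier, $h$ divides $m\delta$. If $h\ge2$, then $\delta<\frac1{12}$, and the table in Lemma~\ref{lem:adj} leaves only $h=5$, $\delta=\frac5{66}$. This contradicts $h\delta<\frac16$. Thus $K_W=0$. The three cyclic quotient points are then Gorenstein, and $(W,D)$ is a triangle pair.

By \eqref{eq:sandwich}, $\pi^*L$ and $\rho^*D$ have the same support $\Sigma$. Since $L$ and $D$ are ample, a curve not in $\Sigma$ is contracted by $\pi$ if and only if it is disjoint from $\Sigma$, and likewise for $\rho$. Hence $X\setminus\Supp L=W\setminus D$.

Finally, let $E\ne\Theta$ be a component of $L$. It is contracted by $\rho$ to a point of $D$. The effective divisor $\rho^*D-\pi^*L$ is negative on $E$, so it contains $E$. The pullback of $D$ to $Z$ is at most $T$, and therefore
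\[
a(E,Z,T)\le a(E,W,D)=h(E)-\ord_ED<h(E)-\ord_EL\le1.
\]
The left side is a nonnegative integer, so it is zero. As $T$ has simple normal crossings, $E$ is toroidal.
\end{proof}

\subsection{The modifications of volume at most $v_8(c)$}
We first construct the pairs of volume $v_r(c)$. Let $(W,D)$ have type $(2,3,r)$ with $r\in\{7,8\}$, and let $E=(1,2)_r$. On $W_E$ we have
\[
K_{W_E}=E,\qquad E^2=-\tfrac r{2r-1},\qquad E\cdot\Theta=1,\qquad\Theta^2=-\tfrac{11}6.
\]
Consequently
\begin{equation}\label{eq:q}
(E+b\Theta)^2=-\tfrac{11}6b^2+2b-\tfrac r{2r-1}=\delta b^2-\tfrac{2r-1}r\left(b-\tfrac r{2r-1}\right)^2.
\end{equation}
Define the \emph{$c$-minimal modification} of $(W,D)$ to be
\begin{itemize}
\item $(W,cD)$, if $c\le\frac r{2r-1}$;
\item $(W_E,c\Theta)$, if $\frac r{2r-1}<c<\frac6{11}$;
\item the contraction of $\Theta\subset W_E$, with empty boundary, if $c\ge\frac6{11}$.
\end{itemize}
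By the intersection numbers above and Nakai's criterion, it is a stable pair of volume $v_r(c)$.

\begin{lem}\label{lem:minimal}
Let $r\in\{7,8\}$. A modification of a triangle pair of type $(2,3,r)$ with coefficients at least $c$ and $L^2\le v_r(c)$ is the $c$-minimal one.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:num} and \eqref{eq:q}, $\tau b\le\min\{c,\frac6{11}\}^2$. If $\Theta$ is the only component of $L$, then $(X,B)=(W,bD)$ with $b\ge c$. In this case $\delta b^2\le v_r(c)$ forces $b=c\le\frac r{2r-1}$.

Otherwise $\tau<b$, so $\tau<\min\{c,\frac6{11}\}$. Components $E$ of $B$ have $\tau_E\ge c$. A component $E=(s,t)_n$ of $L$ outside $B$ has $t\ge2$, and $\tau_E<\frac6{11}$ forces $t=2$ and $\frac sn<\frac16$. Hence $\tau$ is attained by $E=(1,2)_r$. It follows that $c>\tau=\frac r{2r-1}>\frac12$, and Lemma~\ref{lem:num} gives $b\le\frac6{11}$.

A component $E'\ne E,\Theta$ of $L$ would have $\tau_{E'}<\frac6{11}$, so it would lie in $B$. But then $\tau_{E'}\ge\min\{\frac87c,\frac{1+c}2\}>\frac47>\frac6{11}$, a contradiction. So either $(X,B)=(W_E,b\Theta)$ with $c\le b<\frac6{11}$, or $X$ is the contraction of $\Theta$ and $b=\frac6{11}$. The function \eqref{eq:q} is strictly increasing for $b\le\frac6{11}$, so $b=\min\{c,\frac6{11}\}$.
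\end{proof}

Table~\ref{tab} lists six toroidal divisors $E$. The first five belong to type $(2,3,7)$ and the last to type $(2,3,8)$. The numbers $\tau_E$ and $\beta_E:=\tau_Ed_E/(d_E-s\delta)$ are computed with $b_E=0$. Each $E$ is the last $(-1)$-curve in a sequence of one or two blow-ups of $Z$, and $\tT$ denotes the reduced preimage of $T$ under this sequence. The \emph{fork} is a $(-2)$-curve with three arms $[2]$, $[2,2]$, $[3]$.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\[
\begin{array}{|c||c|c|l|c|}\hline
E&\tau_E&\beta_E&\text{connected components of }\tT-E&\text{determinants}\\ \hline\hline
(1,2)_7&7/13&6/11&[2,3,2,2],\ \ [3,2^5]&11,\ 13\\
(1,2)_3&3/5&14/23&[2,3,2^6],\ \ [3,2]&23,\ 5\\
(3,2)_7&7/11&2/3&\text{fork},\ \ [3,2^4]&9,\ 11\\
(1,2)_2&2/3&21/31&[2,2,3,2^6],\ \ [3]&31,\ 3\\
(1,3)_7&7/10&12/17&[2,4,2,2],\ \ [2,3,2^5]&17,\ 20\\ \hline
(1,2)_8&8/15&6/11&[2,3,2,2],\ \ [3,2^6]&11,\ 15\\ \hline
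\end{array}
\]
\caption{The possible components of $L$ outside the boundary}\label{tab}
\end{table}

\begin{lem}\label{lem:list}
Let $(X,B)$ be a modification of a triangle pair of type $(2,3,7)$, with coefficients at least $c$ and $L^2\le v_8(c)$. Then $\lfloor B\rfloor=0$, and the components of $B$ are among $\Theta$ and $\Theta':=(1,1)_7$. Moreover, $L$ has at most one component outside $B$, and it is one of the first five divisors in Table~\ref{tab}.
\end{lem}
\begin{proof}
We first determine the components $E=(s,t)_n$ of $L$ that satisfy
\begin{equation}\label{eq:bound}
\tau_E^2\le\min\left\{\tfrac{11}6c^2,\tfrac8{15}\right\}.
\end{equation}
Suppose that $E$ lies in $B$. If $t\ge2$, then $\tau_E>\frac{1+c}2\ge\sqrt c$, and \eqref{eq:bound} gives $\frac6{11}<c<\frac8{15}$, which is impossible. So $t=1$ and $1-\frac sn\ge c/\tau_E\ge\sqrt{6/11}>\frac57$. Thus $E$ is $\Theta$ or $\Theta'$.

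Suppose that $E$ does not lie in $B$. Then $t\geq2$ and $\frac{t-1}{t-s/n}\le\sqrt{8/15}<\frac{14}{19}$. So either $t=2$ and $\frac sn<\frac9{14}$, or $t=3$ and $\frac sn<\frac27$. Since $s$ and $t$ are coprime, these are the first five divisors in the table.

For the seven divisors just found, Lemma~\ref{lem:num} bounds $b/\tau_E$ by
\[
1,\quad\tfrac{36}{35},\quad\tfrac{78}{77},\quad\tfrac{70}{69},\quad\tfrac{22}{21},\quad\tfrac{63}{62},\quad\tfrac{120}{119}
\]
respectively, hence always by $\frac{22}{21}$. The same lemma gives
\[
\tau^2\le\tau b\le42\,v_8(c)\le\min\left\{\tfrac74c^2,\tfrac{28}{55}\right\}.
\]
So a component attaining $\tau$ satisfies \eqref{eq:bound}, and therefore
\[
b^2\le\tfrac{22}{21}\tau b\le\min\left\{\tfrac{11}6c^2,\tfrac8{15}\right\}.
\]
Since $\tau_E\le b$, every component of $L$ satisfies \eqref{eq:bound}, and the coefficients of $B$ are at most $b<1$. Finally, a component $E$ outside $B$ forces $b\in(\tau_E,\beta_E]$. The five intervals are disjoint, so there is at most one such component.
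\end{proof}

\begin{prop}\label{prop:class}
Let $(X,B)$ be as in Theorem~\ref{thm:main}. Then $X$ is normal. The pair is either a modification as in Lemma~\ref{lem:list}, or the $c$-minimal modification of a triangle pair of type $(2,3,8)$.
\end{prop}
\begin{proof}
Suppose first that $X$ is normal. We have $v_8(c)\le\min\{\frac1{24}c^2,\frac2{165}\}<\frac1{20}\gamma^2$. By Proposition~\ref{prop:structure} and Lemma~\ref{lem:adj}, $(X,B)$ is a modification of a triangle pair of type $(2,3,7)$ or $(2,3,8)$. Now apply Lemmas~\ref{lem:list} and~\ref{lem:minimal}. In both cases $\lfloor B\rfloor=0$.

If $X$ were not normal, some component of its normalization, with the conductor added to the boundary, would have positive geometric genus. It would satisfy the assumptions of Theorem~\ref{thm:main} and have a boundary curve of coefficient $1$. We have just excluded this.
\end{proof}

\section{Deformations of the modifications}\label{sec:local}

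\begin{nota}\label{nota:res}
Let $(X,B)$ be as in Proposition~\ref{prop:class}. Let $E$ be the component of $L$ outside $B$, with $E=0$ if there is none. Let $\tX\to Z$ be the sequence of at most two blow-ups extracting $E$, and $\tT$ the reduced preimage of $T$. The morphism $\pi\colon\tX\to X$ contracts all components of $\tT$ except $E$ and those of $B$. All components of $\tT-E$ have self-intersection at most $-2$. So $\pi$ is the minimal resolution of the singular points on $\Supp L$. Write $\tB$ for the reduced strict transform of $B$.
\end{nota}

\begin{lem}\label{lem:germs}
Let $p\in\Supp L$ be a singular point of $X$, and put $N=\pi^{-1}(p)_{\mathrm{red}}$. The germ of $(X,\Supp B)$ at $p$ is one of the following:
\begin{enumerate}
\item[(a)] $(\CC^2,(u=0))/\frac1n(q,1)$, with $0<q<n$ and $q$ prime to $n$;
\item[(b)] $(\CC^2,(u^2+v^3+\cdots=0))/\frac15(3,2)$, where the dots are terms of higher weight;
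\item[(c)] a quotient singularity with empty boundary, with $N$ listed in Table~\ref{tab}.
\end{enumerate}
\end{lem}
\begin{proof}
If $p\notin\Supp B$, then $N$ is a connected component of $\tT-E$, which is case (c). Let $p\in\Supp B$. The curves $\Theta$ and $\Theta'$ either meet on $\tX$ or are separated in $\tT$ by $E$. So $\tB\cdot N=1$. If $\Theta\not\subset N$, then $N$ is a chain in one arm and $\tB$ meets it at an end, which is case (a). If $\Theta\subset N$, then $\tB=\Theta'$ meets $\Theta$. When $E$ is $(1,2)_2$ or $(1,2)_3$, the curve $\Theta$ is an end of the chain $N$, and we are again in case (a). Otherwise $N=[2,2,2,2]$ and $\Theta$ is its second curve. Then $u^2/v^3$ is a coordinate on $\Theta$, and we get (b).
\end{proof}

In particular, $K_X$ and the components of $L$ are $\QQ$-Cartier. The surfaces $X$ and $W$ differ only by resolving rational singularities and contracting to them, so $p_g(X,B)=p_g(X)=p_g(W)=1$.

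\begin{lem}\label{lem:rigid}
For each germ in Lemma~\ref{lem:germs} the following holds.
\begin{enumerate}
\item Every first order deformation, in the sense of Section~\ref{sec:families}, is trivial.
\item $\pi_*T_{\tX}(-\log(N+\tB))=T_X(-\log\Supp B)$ and $R^1\pi_*T_{\tX}(-\log(N+\tB))=0$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) By the base change condition, a deformation lifts to an equivariant deformation of the cyclic cover defined by $K_X$, and also of the one defined by $\Supp B$.

In cases (a) and (b), $\Supp B$ generates the local class group, so its cover is smooth and deforms trivially. The boundary becomes $(\phi+\epsilon\phi'=0)$, where $\phi$ is the original equation and $\phi'$ has the same character. The deformation is trivial if $\phi'\in(\phi,\phi_u,\phi_v)$, because the coefficients in such an expression can be averaged over the group. In case (a) this is the unit ideal. In case (b) its quotient is spanned by $1$ and $v$. Their characters are $0$ and $2$ modulo $5$, whereas $\phi'$ has character $1$. So $\phi'$ lies in the ideal.

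In case (c), the order of the local class group is the determinant given in Table~\ref{tab}, and $K_X$ is not Cartier. If the determinant is prime, then $K_X$ generates this group. The same holds for $[3,2^6]=\frac1{15}(1,7)$. In these cases the index one cover is smooth, and there is nothing to prove. Two germs remain.

The germ $[2,3,2^5]=\frac1{20}(1,13)$ is $(xy=z^2)/\frac1{10}(1,3,7)$. The equation has character $4$, and its Tjurina algebra is spanned by $1$. So there is no nontrivial equivariant deformation.

For the fork, let $e_0$ be the class of a transversal to the central curve. Let $e_1,e_2,e_3$ be the classes of transversals to the ends of the arms $[2]$, $[2,2]$, $[3]$. The local class group has the relations
\[
e_0=2e_1=3e_2=3e_3,\qquad 2e_0=e_1+2e_2+e_3.
\]
So it is $\ZZ/9$, with $(e_1,e_2,e_3)=(6,4,1)$. By \cite{Neu}, the universal abelian cover is the Brieskorn singularity with exponents $(2,3,3)$, and its coordinates have characters $e_1,e_2,e_3$. The germ is therefore
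\[
(x^2+y^3+z^3=0)/\tfrac19(6,4,1).
\]
The generating $2$-form has character $8$, so this is the index one cover. The equation has character $3$. The basis $1,y,z,yz$ of the Tjurina algebra has characters $0,4,1,5$. Again there is no nontrivial equivariant deformation.

(ii) For the minimal resolution of a quotient singularity one has $\pi_*T_{\tX}(-\log N)=T_X$ and $R^1\pi_*T_{\tX}(-\log N)=0$; see \cite{BW} and \cite[Section~2]{LP}. This proves the first assertion, and the second in case (c). In cases (a) and (b), consider
\[
0\to T_{\tX}(-\log(N+\tB))\to T_{\tX}(-\log N)\to\sO_{\tB}(\tB)\to0.
\]
We must show that $T_X\to\pi_*\sO_{\tB}(\tB)$ is onto. The fundamental cycle is $N$ and $\tB\cdot N=1$, so $\pi$ embeds $\tB$ in $X$. It is therefore enough to find a vector field on the germ whose lift is transversal to $\tB$ at $\tB\cap N$. In case (a) take $v^q\partial_u$, and use the chart $(u/v^q,v^n)$. In case (b) take $u\partial_u$, which rescales the coordinate $u^2/v^3$ on $\Theta$.
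\end{proof}

\begin{prop}\label{prop:def}
Blowing down induces bijections
\[
\Def^1(W,D)\longleftarrow\Def^1(\tX,\tT)\longrightarrow\Def^1(X,B).
\]
\end{prop}
\begin{proof}
If $E\neq0$, its normal bundle is $\sO_{\PP^1}(-1)$, so $E$ lifts uniquely to every deformation of $\tX$. Hence $\Def^1(\tX,\tT)=\Def^1(\tX,\tT-E)$.

Let $p_i$ be the singular points of $X$ on $\Supp L$, and $U_i$ small Stein neighborhoods of them. By Lemma~\ref{lem:rigid}, every first order deformation of $(X,B)$ is trivial on $U_i$, and every first order deformation of $(\tX,\tT-E)$ is trivial on $\pi^{-1}(U_i)$. A deformation of either pair is thus given by a deformation over $X\setminus\{p_i\}_i$ together with trivializations over the sets $U_i\setminus\{p_i\}$. The trivializations are taken up to automorphisms of the trivial deformation over $U_i$, respectively $\pi^{-1}(U_i)$. These two automorphism groups agree by Lemma~\ref{lem:rigid}(ii). This proves that the second map is bijective.

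The singular points of $(W,D)$ on $D$ are of type (a), so the same argument gives $\Def^1(Z,T)=\Def^1(W,D)$. It also gives $\Def^1(\tX,\tT)=\Def^1(Z,T)$. Indeed, only nodes are blown up, so near $\tT$ the sheaf $T_{\tX}(-\log\tT)$ is the pullback of the locally free sheaf $T_Z(-\log T)$.
\end{proof}

For pairs of minimal volume, rigidity holds without the base change condition. The next lemma is needed only to make Theorem~\ref{thm:minimal} independent of the definition of a family.

\begin{lem}\label{lem:weak}
Let $(X,B)$ be a $c$-minimal modification of type $(2,3,7)$. Consider a flat first order deformation $\sX$ of $X$, together with a lifting of $\Supp B$ to a relative divisor that is Cartier outside finitely many points. Let $\sB$ be $c$ times this divisor. If $K_{\sX}+\sB$ is $\RR$-Cartier, then the deformation is locally trivial along $\Supp L$.
\end{lem}
\begin{proof}
The germs to consider are $(\CC^2,(u=0))/\frac1n(1,-1)$ with $n\in\{1,2,3,7\}$, and the points $\frac1{13}(1,6)$ and $\frac1{11}(1,7)$ with empty boundary. Let $U$ be the punctured germ. The deformation of the germ of $X$ is determined by its restriction to $U$, that is, by a class
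\[
\xi\in H^1(U,T_U)=(H\partial_u\oplus H\partial_v)^{\mu_n},\qquad H=\bigoplus_{i,j\ge1}\CC\,u^{-i}v^{-j}.
\]
A function $\phi(u,v)$ lifts to the induced deformation of the \'etale cover of $U$ if and only if $\xi(\phi)=0$ in $H$. By flatness this holds for invariant $\phi$.

In the first case $K_{\sX}$ is Cartier, so the lifted curve defines a torsion line bundle on the deformation of $U$. A torsion lift of a line bundle is unique, because $H^1(U,\sO_U)$ is torsion free. So this line bundle is an eigensheaf of the cover, and its canonical section shows that $u$ lifts. Hence $\xi=\psi\partial_v$. From $\xi(uv)=\xi(v^n)=0$ we see that $\psi$ is a combination of the $u^{-1}v^{-j}$ with $1\le j<n$. None of the fields $u^{-1}v^{-j}\partial_v$ is invariant, so $\xi=0$. The lifted curve is then $(u+\epsilon\phi'=0)$, which is a trivial deformation.

In the other two cases, $K_{\sX}$ is $\QQ$-Cartier, so a power of $du\wedge dv$ lifts and $\xi$ has divergence zero. Our conditions are torus invariant. We may thus assume that $\xi=u^{-i}v^{-j}(\alpha u\partial_u+\beta v\partial_v)$, with $u^iv^j$ invariant and $i,j\geq1$. The conditions say that $(\alpha,\beta)$ is orthogonal to $(i-1,j-1)$, and to each $(k,l)$ such that $u^kv^l$ is invariant, $k<i$ and $l<j$. If $i=1$ or $j=1$, the first condition gives $\xi=0$. Let $i,j\ge2$. The monomials $u^pv$ and $uv^q$ are invariant, where $(p,q)=(7,2)$, respectively $(4,3)$, and $n=pq-1$. If $i>p$ and $j>q$, they give $\alpha=\beta=0$. If $j\le q$, then $i\equiv pj\bmod n$ implies $i\ge pj$. So $(p,1)$ is allowed and is not proportional to $(i-1,j-1)$, and again $\alpha=\beta=0$. The case $i\le p$ is symmetric.
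\end{proof}

\section{The moduli stacks for volume at most $v_8(c)$}\label{sec:moduli}

\begin{thm}\label{thm:component}
Let $(X,B)$ be as in Proposition~\ref{prop:class}, a modification of a triangle pair of type $(2,3,r)$. Applying the same modification to all triangle pairs of this type defines an isomorphism of stacks $\PP_r\to M(X,B)$.
\end{thm}
\begin{proof}
\emph{The family.} The family $(W_g,D_g)$ over $V_r^*$ is locally trivial along the boundary. We can therefore resolve its three sections of singular points simultaneously, and then blow up the sections of nodes prescribed by $\tX\to Z$. This gives a $\GG_m$-equivariant family $\widetilde\sX\to V_r^*$ with fibers $(\tX_g,\tT_g)$. The weighted dual graph of $\tT_g$ is that of $\tT$.

Since the components of $L$ are $\QQ$-Cartier, there is an effective ample Cartier divisor $A$ on $X$ with the same support as $L$. The coefficients of $\pi^*A$ define an invariant divisor $\sA$ on $\widetilde\sX$. The components of $\tT_g$ that correspond to $\pi$-exceptional curves form resolution graphs of quotient singularities. By \cite{Art} they can be contracted by a morphism $\tX_g\to X_g$, and $\sA_g$ descends to a Cartier divisor $A_g$. This divisor is positive on its own components, and its complement $W_g\setminus D_g$ is affine. So it is ample. Hence, for $m\gg0$, the divisor $m\sA_g$ is base point free and $H^1(\tX_g,m\sA_g)=H^1(X_g,mA_g)=0$. By cohomology and base change, $\sA$ defines an equivariant contraction $\widetilde\sX\to\sX$ onto a flat family with fibers $X_g$.

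Let $\sB$ be the image of the relative curves corresponding to $B$, with the same coefficients. The pullback of $K_{X_g}+B_g$ to $\tX_g$ has the same coefficients and intersection numbers as $\pi^*L$. So $(X_g,B_g)$ is log canonical, and $K_{X_g}+B_g$ is ample for the same reason as $A_g$. By the vanishing in Lemma~\ref{lem:rigid}(ii), near each contracted curve the family $\widetilde\sX$, with its exceptional and boundary curves, is trivial over every Artinian subscheme of the base. So $(\sX,\sB)$ is formally a product at the images of these curves. At all other points the fibers are Gorenstein and the boundary components are Cartier. The conditions of Section~\ref{sec:families} therefore hold, and we obtain a morphism $\Phi\colon\PP_r\to M(X,B)$.

\emph{Isomorphisms.} Since $p_g(X_g)=1$, an isomorphism $(X_g,B_g)\cong(X_{g'},B_{g'})$ preserves the effective divisor $L$. It lifts to the minimal resolutions along $\Supp L$ and takes $\tT_g$ to $\tT_{g'}$. By successively contracting the $(-1)$-curves in these configurations, and then the three arms, we get an isomorphism $(W_g,D_g)\cong(W_{g'},D_{g'})$. Conversely, the three arms have different lengths, so an isomorphism of triangle pairs preserves the labels of toroidal divisors and induces an isomorphism of the modifications. By Proposition~\ref{prop:triangle}, $\Phi$ is fully faithful on $\CC$-points.

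\emph{Tangent spaces.} Each $(X_g,B_g)$ satisfies the assumptions of Proposition~\ref{prop:def}. Together with Proposition~\ref{prop:triangle}, this shows that $\Phi$ is bijective on tangent spaces. We conclude by Lemma~\ref{lem:criterion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Normality is part of Proposition~\ref{prop:class}, and $p_g(X,B)=1$ was noted after Lemma~\ref{lem:germs}. By Theorem~\ref{thm:component}, $M(X,B)\cong\PP_7$ unless $(X,B)$ is a $c$-minimal modification of type $(2,3,8)$. The latter pairs exist for every $c$ and have volume $v_8(c)$. By the same theorem they form a single component, isomorphic to $\PP_8$. Since $\dim\PP_8=9$, this component is not isomorphic to $\PP_7$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimal}]
By Proposition~\ref{prop:class} and Lemma~\ref{lem:minimal}, the points of $M_c$ are exactly the $c$-minimal modifications of type $(2,3,7)$. So $M_c\cong\PP_7$ by Theorem~\ref{thm:component}. If families are only required to have $\RR$-Cartier log canonical class, the tangent spaces do not change, by Lemma~\ref{lem:weak}. Lemma~\ref{lem:criterion} then gives the same conclusion.
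\end{proof}

For $\frac7{13}<c<\frac6{11}$, the universal family over $M_c$ is thus the toric blow-up, with weight $(1,2)_7$, of the family $(W_g,D_g)$ along its section of $A_6$-points.

\begin{proof}[Proof of Corollary~\ref{cor:five}]
Take $c=1$ and $B=0$. By Proposition~\ref{prop:class}, $L$ has a single component $E$, which is listed in Table~\ref{tab}.

Conversely, take any row of the table and a triangle pair of the corresponding type, and contract $\tT-E$. This gives a log canonical surface $X$ with $K_X=(t-1)E$. The curve $E$ is a positive multiple of the image of the nef and big pullback of $D$, so $E^2>0$. Its complement is affine, so $E$ is ample. Thus $X$ is stable and is a modification of $(W,D)$.

By the equality case of Lemma~\ref{lem:num}, $K_X^2=\tau_E\beta_E\,\delta$. The six rows give the six stated volumes, in order. These are distinct, so by Theorem~\ref{thm:component} each of the six moduli stacks is a single copy of $\PP_7$ or $\PP_8$.
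\end{proof}

\section{The moduli stack for $p_g=2$}\label{sec:two}

For $g_1,g_2\in V_7^*$ put $F=f_7+g_1(w_1,x,y)+g_2(w_2,x,y)$, where $w_1$ and $w_2$ have degree $1$, and set
\[
R=\CC[w_1,w_2,x,y,z]/(w_1w_2,\,F),\qquad X_{g_1,g_2}=\Proj R.
\]
This complete intersection in $\PP(1,1,6,14,21)$ is the union of $W_{g_1}$ and $W_{g_2}$ along their boundary curves, where it is generically nodal. By adjunction $\omega^{[m]}=\sO(m)$, also in families. So $X_{g_1,g_2}$ is a stable surface with canonical ring $R$, geometric genus $2$ and volume $\frac1{21}$. The construction is equivariant for rescaling and exchanging $w_1,w_2$. It therefore defines a family of stable surfaces over $[(\PP_7\times\PP_7)/S_2]$.

\begin{lem}\label{lem:two}
A stable surface $X$ with $p_g(X)=2$ and $K_X^2\le\frac1{21}$ is isomorphic to some $X_{g_1,g_2}$.
\end{lem}
\begin{proof}
Let $(X_i,D_i)$ be the components of the normalization, with their conductors. Their volumes add up to $K_X^2$, and $\sum p_g(X_i,D_i)\ge2$. A normal stable pair with reduced boundary and $p_g\ge2$ has volume at least $\frac13$; see \cite{TZ} and \cite[Theorem~1.1]{Liu}. So at least two components have $p_g(X_i,D_i)=1$, and in particular all $D_i$ are nonzero.

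Suppose that such a component has volume at most $\frac1{42}$. By Proposition~\ref{prop:structure} with $c=1$, its log canonical class is represented by an effective integral divisor $L$ containing $D_i$. For a component $C$ of $D_i$, Lemma~\ref{lem:adj} gives $L^2\ge L\cdot C\ge\frac1{42}$. Equality must hold throughout. So $L=C=D_i$, and $(X_i,D_i)$ is a triangle pair of type $(2,3,7)$.

It follows that the normalization of $X$ consists of exactly two such pairs. The surface is determined by the gluing involution of $D_1\sqcup D_2$, which preserves the different \cite[Section~5.1]{Kol13}. The orbifold line of type $(2,3,7)$ has no nontrivial automorphisms. So this involution exchanges $D_1$ and $D_2$, and it is unique.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By Lemma~\ref{lem:two}, the family above contains all the stable surfaces with $p_g=2$ of minimal volume. An isomorphism between two of them is the same as a matching of their components together with isomorphisms of the triangle pairs, since the gluing is unique. By Proposition~\ref{prop:triangle}, the classifying morphism is fully faithful on $\CC$-points.

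The ring $R$ is Cohen--Macaulay of dimension three, so $H^1(\sO(m))=0$ for all $m$. First order deformations of $X_{g_1,g_2}$ are therefore those of the graded ring $R$. They form the quotient of $R_2\oplus R_{42}$ by the images of $(w_1w_2,F)$ under derivations of degree zero. The derivations $w_1\partial_{w_2}$ and $w_2\partial_{w_1}$ map to a basis of $R_2=\langle w_1^2,w_2^2\rangle$. What remains is the degree $42$ part of
\[
R/(F_x,\,F_y,\,F_z,\,w_1F_{w_1},\,w_2F_{w_2}).
\]
Put $S=\CC[w_1,w_2]/(w_1w_2)$. The partial derivatives of $f_7$ form a regular sequence, so $S[x,y,z]/(F_x,F_y,F_z)$ is free over $S$ on the basis monomials of the Milnor algebra. Its degree $42$ part is $V_7\oplus V_7$. The elements $w_iF_{w_i}$ span the tangent plane to the $\GG_m^2$-orbit of $(g_1,g_2)$, and this plane contains $F$ by Euler's formula. So the classifying morphism is bijective on tangent spaces, and Lemma~\ref{lem:criterion} completes the proof.
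\end{proof}

\end{document}
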